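\documentclass[12pt]{article}

\usepackage[scale=0.75]{geometry}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\TM}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\h}{\hbar}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
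\newenvironment{rema}
{\par\vspace{1ex}\refstepcounter{theo}\noindent\textbf{Remark~\thetheo} }
{\hfill$\triangle$\par\vspace{1ex}}
\newenvironment{demo}
{\par\noindent\textbf{Proof.}\ }{\hfill$\square$\par\vspace{1ex}}

\title{Superposed Asymptotic Lattices, Isospectrality,\\
and the Rotation Numbers of Quantum Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article treats the inverse spectral problem for the rotation
number near a regular value of a quantum integrable system, in any
dimension $n$ and for fibers with any number of connected components.
The joint spectrum is then a superposition of asymptotic lattices. We
give an algorithm, stable under errors up to a small multiple of $\h$,
which always recovers the rotation numbers modulo $\GL(n,\QM)$. Unless
two families of tori are commensurable to infinite order, it also
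counts the tori, labels the eigenvalues, and recovers each rotation
number modulo $\SL(n,\ZM)$. Commensurability is a true obstruction: two
magnetic Laplacians on the $2$-torus can have the same joint spectrum
and different rotation numbers. Finally, we characterize the pairs of
systems whose joint spectra agree modulo $\O(\h^\infty)$ near a regular
value.
\end{abstract}

\begin{footnotesize}
\noindent\textbf{MS Classification:} 81Q20, 58J50, 58J53, 37J35, 65L09.
\end{footnotesize}

\tableofcontents

\section{Introduction}

\subsection{Motivations and aims}

Let $F=(f_1,\dots,f_{n-1},H)$ be the momentum map of a completely
integrable system with $n$ degrees of freedom. If $F$ is proper, the
fiber above a regular value $c$ is a finite union of tori, and on each
of them the flow of $H$ is linear in angle coordinates. The direction
of this flow is the \emph{rotation number} of the torus, a point of
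$\RP^{n-1}$ defined up to the action of $\SL(n,\ZM)$. Suppose now that
$F$ is the principal symbol of $n$ commuting semiclassical operators,
and that we are shown their joint spectrum near $c$ as a cloud of
unlabelled points. Can we tell how many tori lie above $c$, and what
their rotation numbers are?

Dauge, Hall and V\~u Ng\d{o}c answered this question when $n=2$ and the
fiber is a single torus~\cite[\S3.6]{DHV}. The spectrum is then a
deformed copy of $\h\ZM^2$, which they call an asymptotic lattice. They
label its points by an algorithm, and obtain the rotation number with
an error $\O(\h)$ from a spectrum known up to $\O(\h^2)$. Le Floch and
V\~u Ng\d{o}c extended these labellings to the boundary of the spectrum,
made them global, and used them to solve the inverse problem for simple
semitoric systems~\cite{LFVN}. In that work too, $n=2$ and the fibers
are connected.

Two questions are left open in~\cite{DHV}. The first is the dimension:
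the proof that every eigenvalue gets a label is a planar argument. The
second is connectedness. Disconnected fibers occur for a double well,
and typically near hyperbolic singularities; see~\cite{EHS} for
examples with their joint spectra. Several lattices are then printed on
top of each other, the nearest neighbor of an eigenvalue usually comes
from another torus, and a labelling can no longer be built from
neighbor to neighbor. For $n=1$, V\~u Ng\d{o}c separated the components
by Fourier analysis, under a genericity assumption on their
periods~\cite{VN11}. Superpositions of exact planar lattices have been
studied in image processing~\cite{HK}. We know of no result for joint
spectra with $n\geq2$.

The aim of this article is to settle both questions. One might hope
that the theorem of~\cite{DHV} holds with the words ``two-dimensional''
and ``connected'' simply deleted. This is true for the first word and
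false for the second. A lattice is the union of the cosets of any
sublattice of finite index, and the spectrum does not record whether
these cosets come from one torus or from several. We prove that this is
the only ambiguity.

\subsection{Outline and sketch of results}

Section~\ref{sec:classical} is classical. Above a small ball $B$ of
regular values, the Liouville tori form $m$ families, which we call
sheets, with action maps $A_1,\dots,A_m:B\to\RM^n$. Two sheets are
commensurable at $c$ if $A_l'(c)=RA_j'(c)$ for a rational matrix $R$.

In Section~\ref{sec:quantum} we first check that, modulo
$\O(\h^\infty)$, the joint spectrum in $B$ is
\[
\bigsqcup_{j=1}^m\{x\in B:\ A_{j,\h}(x)\in\h\ZM^n\},
\qquad A_{j,\h}=A_j+\O(\h)
\]
(Theorem~\ref{theo:bs}). The main tool is then a rigidity property
(Proposition~\ref{prop:rigid}): if two curved lattices nearly share a
positive proportion of their points in a window containing many points,
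then their charts differ by a rational affine map of bounded height on
the whole window. It allows us to replace the construction of
neighbors by a fitting procedure: \emph{explain the data with as few
polynomial lattices as possible}.

The inverse result is Theorem~\ref{theo:main}. The data is the joint
spectrum, without multiplicities, known up to an error
$\delta\leq\epsilon\h$ along an arbitrary sequence $\h\to0$. Here
$\epsilon>0$ is a small constant. With polynomials of degree $d$, the
algorithm has accuracy
\[
\O(\h+\delta^{1-1/d}).
\]
With no assumption on the sheets, it recovers the set of rotation
numbers above $c$ modulo $\GL(n,\QM)$. In particular, their rationality
is always spectrally determined. If no two sheets are commensurable to
infinite order, it recovers $m$, the quantum numbers on every sheet,
and every rotation number modulo $\SL(n,\ZM)$. For $m=1$ this extends
the theorem of~\cite{DHV} to all dimensions. It also improves it for
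$n=2$: the admissible error grows from $\O(\h^2)$ to $\epsilon\h$, which
is the optimal order, and an error $\O(\h^{1+\gamma})$, for any
$\gamma>0$, still gives accuracy $\O(\h)$.

Section~\ref{sec:iso} shows that the distinction between $\QM$ and
$\ZM$ is necessary. Proposition~\ref{prop:example} gives two semitoric
systems on $T^*\TM^2$ with the same joint spectrum for every $\h$, with
two tori in each regular fiber, and whose rotation numbers differ by
$1/2$. Theorem~\ref{theo:iso} then describes all such coincidences: two
joint spectra agree in $B$ modulo $\O(\h^\infty)$ if and only if, at
each point of $B$, the Taylor series of the two families $(A_{j,\h})$
become identical after each lattice is split into cosets.

\section{The Classical Rotation Numbers}
\label{sec:classical}

In this section we fix the notation for the tori above a regular value,
and introduce the notion of commensurability that governs the inverse
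problem.

\subsection{Sheets and their rotation numbers}

Let $F=(f_1,\dots,f_{n-1},H):\cM\to\RM^n$ be a proper integrable system,
and let $B\subset F(\cM)$ be a small open ball centered at a regular
value. The connected components $\cM_1,\dots,\cM_m$ of $F^{-1}(B)$ are
the \emph{sheets}. By the action-angle theorem~\cite{Dui}, $\cM_j$ has
action variables $A_j\circ F$, where $A_j$ is an orientation preserving
diffeomorphism defined near $\overline B$. Any other choice has
derivative $UA_j'$ with $U\in\SL(n,\ZM)$. The lattice of periods of the
joint flow on the $j$-th torus above $c$ is $2\pi\,{}^t\!A_j'(c)\ZM^n$.

For an invertible matrix $W$, let $[w](W)\in\RP^{n-1}$ be the direction
of the last row of $W^{-1}$. On $\cM_j$, the Hamiltonian $H$ is the last
component of $A_j^{-1}$, evaluated at the actions. Hence the
\emph{rotation number} of the $j$-th torus above $c$, in the sense
of~\cite{DHV}, is
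\[
[w_j](c)=[w](A_j'(c)).
\]
Since $[w](RW)={}^t\!R^{-1}[w](W)$, it suffices to recover the matrices
$A_j'(c)$. The dimension of the closure of a trajectory of $H$ is the
rank over $\QM$ of the components of $[w_j](c)$. It does not change
when $A_j'(c)$ is multiplied on the left by an element of $\GL(n,\QM)$.

\subsection{Commensurable sheets}

We write $\GL^+(n,\QM)$ for the rational matrices with positive
determinant.

\begin{defi}
Two sheets $j\neq l$ are \emph{commensurable} at $c$ (respectively, to
infinite order at $c$, or on an open set) if there is
$R\in\GL^+(n,\QM)$ such that $A_l'-RA_j'$ vanishes at $c$ (respectively,
is flat at $c$, or vanishes on this open set).

Given a finite set $\cR\subset\GL^+(n,\QM)$, the sheets are
\emph{$(\cR,d)$-distinct} at $c$ if, for all $j\neq l$ and $R\in\cR$,
some derivative of $A_l-RA_j$ of order between $1$ and $d-1$ is nonzero
at $c$.
\end{defi}

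The last condition is empty when $m=1$. It allows the sheets to share
some of their actions, as they do in the presence of a global circle
symmetry.

\begin{lemm}\label{lemm:distinct}
Let $\cR\subset\GL^+(n,\QM)$ be finite.
\begin{enumerate}
\item If no two sheets are commensurable to infinite order at any point
of a compact set $Z\subset B$, then for all large $d$ they are
$(\cR,d)$-distinct near $Z$.
\item If no two sheets are commensurable on a nonempty open set, they
are $(\cR,2)$-distinct on a dense open subset of $B$.
\end{enumerate}
\end{lemm}
\begin{demo}
The set where the sheets are $(\cR,d)$-distinct is open and increases
with $d$. In the first case these sets cover $Z$. In the second case,
the complement for $d=2$ is a finite union of closed sets with empty
interior.
\end{demo}

When the $A_j$ are analytic, both hypotheses just say that no identity
$A_l'\equiv RA_j'$ holds.

\section{The Joint Spectrum and the Inverse Problem}
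\label{sec:quantum}

We describe the joint spectrum in Section~\ref{sec:bs}.
Sections~\ref{sec:rigid} and~\ref{sec:algo} deal with abstract
superpositions of lattices and use no operators. They are applied to
the inverse problem in Section~\ref{sec:inverse}, and to isospectrality
in Section~\ref{sec:iso}.

\subsection{Bohr-Sommerfeld rules for disconnected fibers}
\label{sec:bs}

As in~\cite[\S3.1]{DHV}, a \emph{quantum integrable system} is a family
$P=(P_1,\dots,P_n)$ of commuting selfadjoint $\h$-pseudodifferential
operators, $\h\in(0,\h_0]$, on $\RM^n$ or on a compact $n$-manifold. The
symbols have expansions in powers of $\h$, the joint principal symbol
$F$ is a proper integrable system, and $\sum P_i^2$ is elliptic at
infinity. For $f\in C_0^\infty(\RM^n)$, the operator $f(P)$ is then
pseudodifferential and microsupported in $F^{-1}(\operatorname{supp}f)$,
and the joint spectrum $\Sigma_\h$ is discrete~\cite{Cha,DS}.

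\begin{defi}
A \emph{chart} is a smooth map $(x,\h)\mapsto A_\h(x)\in\RM^n$, defined
near $\overline B\times\{0\}$, such that $A_0$ is an orientation
preserving diffeomorphism onto its image. Its \emph{lattice} is
\[
\cL(A_\h)=\{x\in B:\ A_\h(x)\in\h\ZM^n\},
\]
and the \emph{label} of $x\in\cL(A_\h)$ is $A_\h(x)/\h$. A
\emph{superposition} is a finite family of such lattices, again called
sheets.
\end{defi}

Our charts are the inverses of the asymptotic charts of~\cite{DHV}. We
compare sets of points in two ways. Two sets are \emph{$\delta$-close
in $\Omega$} if each point of either set lying in $\Omega$ is within
$\delta$ of the other set. Two $\h$-dependent sets with multiplicities
\emph{agree modulo $\O(\h^\infty)$ in $B$} if the following holds for
each compact $Z\subset B$ and each $L$, when $\h$ is small: there is a
bijection from a part of the first to a part of the second, both parts
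containing all the points in $Z$, which moves points by at most $\h^L$.

The next theorem is due to Colin de Verdi\`ere~\cite{CdV} and
Charbonnel~\cite{Cha} when $m=1$. The general case is folklore, but
\cite{DHV} points out the lack of a reference, so we include the
argument.

\begin{theo}\label{theo:bs}
There are charts $A_{j,\h}$, with $A_{j,0}=A_j$ an action map of the
sheet $\cM_j$, such that $\Sigma_\h$ and
$\bigsqcup_{j=1}^m\cL(A_{j,\h})$ agree modulo $\O(\h^\infty)$ in $B$.
\end{theo}
\begin{demo}
We work above a slightly larger ball. Take for actions the integrals of
the Liouville form over a basis of cycles, divided by $2\pi$. The
action-angle map from $\cM_j$ into $T^*\TM^n$ is then exact. We use the
standard fact that it is quantized by a Fourier integral operator
$\cU_j$, with values in $L^2(\TM^n)$, which is microsupported near
$\cM_j$, microlocally unitary there, and satisfies Egorov's theorem;
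see~\cite[\S2.3, \S4.1]{VN06} and~\cite[\S2]{HSV}. (The Floquet
condition due to the Maslov class is removed by multiplying by an
exponential, which only affects lower order symbols.)

The Weyl symbol of $\cU_jP\cU_j^*$ is $G(\xi)+\O(\h)$, with
$G=A_j^{-1}$. Suppose that it is independent of the angle $\theta$
modulo $\O(\h^s)$, $s\geq1$, and let $r=(r_1,\dots,r_n)$ be the
coefficient of $\h^s$. The vector fields
$Y_i=\nabla G_i(\xi)\cdot\partial_\theta$ form a constant frame on each
torus, and the commutation of the $P_i$ gives $Y_ir_l=Y_lr_i$. Hence
$r_i=\bar r_i(\xi)+Y_ia$ for a smooth real function $a$. Conjugation by
$\exp(\pm i\h^{s-1}\operatorname{Op}(a))$ removes the terms $Y_ia$.
After a Borel summation we may thus assume that, microlocally,
$\cU_jP=G_{j,\h}(\h D)\,\cU_j$. Set $A_{j,\h}=G_{j,\h}^{-1}$.

Let $(\psi_a)$ be the orthonormal joint eigenfunctions, with eigenvalues
$\lambda_a$, and let $(e_k)$ be the Fourier basis of $L^2(\TM^n)$. For
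$b=(j,k)$, put $x_b=G_{j,\h}(\h k)$ and
$\pi_{ab}=|\langle\cU_j\psi_a,e_k\rangle|^2$. Fix $L\geq2$, and join $a$
to $b$ by an edge when $|\lambda_a-x_b|\leq\h^L$. The following
estimates are uniform for $\lambda_a$ and $x_b$ in a compact subset of
$B$. Writing $\psi_a=f(P)\psi_a$ for a cut-off $f$, we get
\[
\sum_j\|\cU_j\psi_a\|^2=1+\O(\h^\infty),\qquad
(G_{j,\h}(\h D)-\lambda_a)\,\cU_j\psi_a=\O(\h^\infty).
\]
So the sum of $\pi_{ab}$ over the edges at $a$ is $1+\O(\h^\infty)$.
Likewise $\cU_j^*e_k$ has norm $1+\O(\h^\infty)$ and
$(P-x_b)\,\cU_j^*e_k=\O(\h^\infty)$. By the spectral theorem, the sum
over the edges at $b$ is also $1+\O(\h^\infty)$.

Points of one sheet are at least $\h/C$ apart. A connected component of
the graph therefore contains at most one point of each sheet, and has
diameter at most $2m\h^L$. Summing $\pi_{ab}$ over its edges in the two
ways shows that it has as many vertices $a$ as vertices $b$. We match
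them component by component.
\end{demo}

\subsection{Rigidity of polynomial lattices}
\label{sec:rigid}

For exact lattices, it is classical that a cover by finitely many
cosets must involve a subgroup of finite index~\cite{Neu}. We need a
version which tolerates both curvature and errors.

We use two inequalities for a real polynomial $g$ of degree at most $d$
on a ball $\Omega\subset\RM^n$ of radius $r$. The first is Markov's
inequality $\sup_\Omega|\nabla g|\leq Cr^{-1}\sup_\Omega|g|$. The second
is the Remez inequality~\cite{BG}: $\sup_\Omega|g|\leq C\sup_E|g|$
whenever $E\subset\Omega$ has relative measure at least $\mu>0$. The
constants depend only on $n$, $d$ and $\mu$. The next lemma is a
continuous analogue of the estimates on recurrent polynomials
in~\cite[\S4]{GT}.

\begin{lemm}\label{lemm:integer}
Given $n,d,\mu$, there are $\eta_0,C>0$ with the following property. If
$\operatorname{dist}(g,\ZM)\leq\eta\leq\eta_0$ on a set
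$E\subset\Omega$ of relative measure at least $\mu$, then
$|g-\ell|\leq C\eta$ on $\Omega$ for some $\ell\in\ZM$.
\end{lemm}
\begin{demo}
We may assume that $\Omega$ is the unit ball and that
$S=\max_i\sup_\Omega|\partial_ig|$ is positive and attained for $i=1$.
By the Remez inequality for $\partial_1g$, there is
$\gamma=\gamma(n,d,\mu)>0$ such that
$E_1=E\cap\{|\partial_1g|\geq\gamma S\}$ has relative measure at least
$\mu/2$. Consider a chord parallel to the first axis and meeting $E_1$.
On it, $g$ takes each value at most $d$ times, and its range meets at
most $2S+2$ of the intervals $[\ell-\eta,\ell+\eta]$. By a change of
variable, $E_1$ meets this chord in a set of length at most
$2\eta\,d\,(2S+2)/(\gamma S)$. Hence $\mu\leq C\eta(1+1/S)$. If $\eta_0$
is small this forces $S\leq C\eta$, and the lemma follows.
\end{demo}

Fix an integer $d\geq4$. From now on the parameters satisfy
\begin{equation}\label{equ:regime}
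\h\leq\epsilon,\qquad \h^{d/2}\leq\delta\leq\epsilon\h,\qquad
\rho:=\delta^{1/d},\qquad N:=\rho/\h\geq\h^{-1/2},
\end{equation}
where $\epsilon$ is small. The constants in $\O(\cdot)$ do not depend on
$\epsilon$, and $o(1)$ denotes a quantity tending to $0$ with
$\epsilon$. Given $c\in\RM^n$, write $\Omega=B(c,\rho)$ and
$t\Omega=B(c,t\rho)$.

For an integer $K\geq1$, let $\cP_K$ be the set of polynomial maps
$p(x)=\sum_{|\alpha|\leq d}p_\alpha(x-c)^\alpha$ from $\RM^n$ to $\RM^n$
such that
\[
\det p'(c)>0,\qquad \|p'(c)^{\pm1}\|\leq K,\qquad
|p_\alpha|\leq\rho^{-1/2}\quad(|\alpha|\geq2),
\]
and let $\cL(p)=\{x\in3\Omega:\ p(x)\in\h\ZM^n\}$. On $4\Omega$ we have
$p'=p'(c)+\O(\rho^{1/2})$. Hence $p$ is $2K$-bi-Lipschitz there, and
$\cL(p)$ is $\h/(2K)$-separated. Moreover $p(\Omega)$ lies between the
two ellipsoids $p(c)+(1\pm o(1))\,p'(c)B(0,\rho)$. If $v_n$ is the
volume of the unit ball, this gives
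\begin{equation}\label{equ:count}
\#(\cL(p)\cap\Omega)=(v_n\det p'(c)+o(1))N^n\geq\beta N^n,
\qquad \beta:=\tfrac12v_nK^{-n}.
\end{equation}
It also shows that only $o(N^n)$ points of $\cL(p)$ lie within $\O(\h)$
of $\partial\Omega$.

\begin{defi}
A point is \emph{near} a set if it is within $4\delta$ of it. Let
$\vartheta=\beta/(4K)$. Two maps $p,\tilde p\in\cP_K$ \emph{meet} if at
least $\vartheta N^n$ points of $\cL(p)\cap\Omega$ are near
$\cL(\tilde p)$, or if the same holds with $p$ and $\tilde p$ exchanged.

A \emph{relation} is a pair $(R,b)\in\GL^+(n,\QM)\times\QM^n$, viewed as
the affine map $y\mapsto Ry+b$. It has \emph{height} at most $Q$ if
$\|R^{\pm1}\|\leq Q$ and the entries of $R$ and $b$ have a common
denominator at most $Q$.
\end{defi}

Only finitely many matrices $R$ occur in relations of bounded height.
Inverses and products of relations of bounded height have bounded
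height.

\begin{prop}\label{prop:rigid}
There is an integer $Q$, depending only on $n$ and $K$, such that the
following holds when $\epsilon$ is small in terms of $n,K,d$. If
$p,\tilde p\in\cP_K$ meet, there is a relation $(R,b)$ of height at most
$Q$ with
\begin{equation}\label{equ:rigid}
\tilde p=Rp+\h b+\O(\delta)\quad\text{on }2\Omega.
\end{equation}
If more than two thirds of the points of $\cL(p)\cap\Omega$ are near
$\cL(\tilde p)$, then $R$ and $b$ have integer entries.
\end{prop}
\begin{demo}
Since relations can be inverted, we may assume that the set $E$ of
points of $\cL(p)\cap\Omega$ near $\cL(\tilde p)$ has at least
$\vartheta N^n$ elements. For $x\in E$ there are
$k(x),\tilde k(x)\in\ZM^n$ with $p(x)=\h k(x)$ and
$\tilde p(x)=\h\tilde k(x)+\O(\delta)$. Put
$\eta=\rho^{1/2}+\delta/\h$.

\textbf{(a)} Cover $\Omega$ by at most $(3N/T)^n$ cubes of side $T\h$.
One of them contains at least $3^{-n}\vartheta T^n$ points of $E$. Their
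labels $k(x)$ are distinct and lie in a cube of side $4K\sqrt n\,T$, in
which an affine hyperplane contains at most $(4K\sqrt n\,T+1)^{n-1}$
integer points. Choosing $T=T(n,K)$ large, we find among them points
$x_0,\dots,x_n$ with affinely independent labels. Let $Y,V,\tilde V$ be
the matrices with columns
\[
(x_i-x_0)/\h,\qquad k(x_i)-k(x_0),\qquad
\tilde k(x_i)-\tilde k(x_0)\qquad(1\leq i\leq n).
\]
Then $p'(c)Y=V+\O(\eta)$ and $\tilde p'(c)Y=\tilde V+\O(\eta)$. The
integer matrices $V,\tilde V$ are bounded in terms of $n$ and $K$ only,
and $V$ is invertible. Thus $R=\tilde VV^{-1}$ satisfies
$\tilde p'(c)=Rp'(c)+\O(\eta)$. In particular $\det R>0$ and
$\|R^{\pm1}\|\leq2K^2$, and $q=|\det V|$ is a denominator of $R$ bounded
in terms of $n$ and $K$.

\textbf{(b)} Consider the polynomial map $g=q(\tilde p-Rp)/\h$. It is
within $\O(\delta/\h)$ of $\ZM^n$ on $E$, and $g'=\O(\eta/\h)$ on
$2\Omega$. The open balls of radius $\h/(4K)$ centered on $E$ are
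disjoint, so their union $E^*$ has relative measure at least
$\vartheta(8K)^{-n}$ in $2\Omega$. On $E^*$ the map $g$ is within
$\O(\eta)$ of $\ZM^n$. Lemma~\ref{lemm:integer}, applied to each
component, gives $\ell\in\ZM^n$ with $g=\ell+\O(\eta)$ on $2\Omega$.

It follows that $g=\ell+\O(\delta/\h)$ on $E$. Let
$S=\sup_{2\Omega}|g-\ell|$. By Markov's inequality,
$|g-\ell|\leq C\delta/\h+CS/N$ on $E^*$. By the Remez inequality,
$S\leq C'\delta/\h+C'S/N$. Since $N$ is large, $S=\O(\delta/\h)$. This
is~\eqref{equ:rigid} with $b=\ell/q$.

\textbf{(c)} For $x\in E$, the vector $Rk(x)+b\in q^{-1}\ZM^n$ is within
$\O(\delta/\h)$ of $\tilde k(x)$, hence equal to it. Suppose that a
column $Re_i$ is not integral. Then $k$ and $k+e_i$ are never both
labels of points of $E$, so $E$ contains at most a proportion
$\frac12+o(1)$ of $\cL(p)\cap\Omega$. Under the last assumption, $R$ is
therefore integral, and so is $b=\tilde k(x)-Rk(x)$.
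\end{demo}

\subsection{Labelling algorithms}
\label{sec:algo}

Let $(\cL(A_{j,\h}))_{1\leq j\leq m}$ be a superposition, write
$A_j=A_{j,0}$, and fix a ball $B'\Subset B$. The input of the algorithms
consists of $d$, $\h$, $\delta$ and a finite set $\cS$. We
assume~\eqref{equ:regime}, and that
\begin{equation}\label{equ:data}
\cS\text{ is $\tfrac32\delta$-close to }\bigcup_j\cL(A_{j,\h})
\text{ in a fixed neighborhood of }\overline{B'}.
\end{equation}
Neither $m$ nor any bound on the charts is part of the input.

\subsubsection{An algorithm at one point}

Let $c\in B'$. Denote by $\cP_K^\sharp$ the finite set of $p\in\cP_K$
with coefficients in $\h^d\ZM^n$ and $|p_0|\leq n\h$. A \emph{$K$-fit}
is a family of at most $K$ elements of $\cP_K^\sharp$ such that the
union of their lattices is $2\delta$-close to $\cS$ in $2\Omega$. The
algorithm has two steps.
\begin{enumerate}
\item Find the least $K_1$ for which a $K_1$-fit exists. (Stop without
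output if there is none with $K_1\leq1/\h$.)
\item Set $K_2=2n^nK_1^{n+1}$. Among the $K_2$-fits, return one with the
fewest members.
\end{enumerate}

To analyze it, fix an integer $K_0\geq m$ with
$\|(A_j')^{\pm1}\|<K_0$ on $\overline B$ for all $j$, and set
$K=2n^nK_0^{n+1}$. We use Section~\ref{sec:rigid} with this $K$, and let
$Q$ be given by Proposition~\ref{prop:rigid}. Choose
$Q_1\geq\max(Q,2K^2)$ bounding the height of $\tau_1^{-1}\tau_2$ for all
relations $\tau_1,\tau_2$ of height at most $Q$. Let $\cR$ be the finite
set of matrices occurring in relations of height at most $Q_1$. Note
that \emph{$\cR$ depends neither on $d$ nor on $B'$}. We say that the
sheets are \emph{separated at $c$} if
\begin{equation}\label{equ:sep}
\sup_{\frac12\Omega}|A_{l,\h}-RA_{j,\h}-\h b|\geq\delta/\epsilon
\end{equation}
for all $j\neq l$ and all relations $(R,b)$ of height at most $Q_1$.

\begin{theo}\label{theo:local}
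If $\epsilon$ is small enough, then for every $c\in B'$ the algorithm
returns a family $(p_1,\dots,p_{\hat m})$ with the following properties.
\begin{enumerate}
\item For each $i$ there is a $j$, and for each $j$ there is an $i$,
such that on $2\Omega$
\begin{equation}\label{equ:local}
p_i=RA_{j,\h}+\h b+\O(\delta),\qquad
p_i'=RA_{j,\h}'+\O(\delta^{1-1/d}),
\end{equation}
for a relation $(R,b)$ of height at most $Q$.
\item If the sheets are separated at $c$, then $\hat m=m$ and, after
reordering, \eqref{equ:local} holds for $i=j$ with $R\in\SL(n,\ZM)$ and
$b\in\ZM^n$.
\end{enumerate}
\end{theo}
\begin{demo}
Let $t_j\in\cP_{K_0}$ be the Taylor polynomial of degree $d$ of
$A_{j,\h}$ at $c$. On $4\Omega$ we have
$t_j-A_{j,\h}=\O(\rho^{d+1})=o(\delta)$ and
$t_j'-A_{j,\h}'=\O(\delta)$. Subtract from $t_j$ a suitable element of
$\h\ZM^n$ and round its coefficients. This moves its lattice by
$\O(\h^d)=o(\delta)$, so we obtain a $K_0$-fit. Hence $K_1\leq K_0$ and
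$K_2\leq K$, and all fits considered by the algorithm are $K$-fits.

The union of the lattices of a $K$-fit $(p_i)$ is $4\delta$-close to
$\bigcup_j\cL(t_j)$ in $\Omega$. By~\eqref{equ:count} and the pigeonhole
principle, each $p_i$ meets some $t_j$ and each $t_j$ meets some $p_i$.
Proposition~\ref{prop:rigid} and Markov's inequality give the first
assertion, since $\delta/\rho=\delta^{1-1/d}$.

Assume now that the sheets are separated, and let $(p_i)$ be any
$K$-fit. If $p_i$ met both $t_j$ and $t_l$ with $j\neq l$, eliminating
$p_i$ between the two relations would contradict~\eqref{equ:sep}. So
$p_i$ meets exactly one $t_j$, and every $K$-fit has at least $m$
members. At most $m\vartheta N^n\leq\beta N^n/4$ points of
$\cL(p_i)\cap\Omega$ are near the other sheets. Hence at least three
quarters of them are near $\cL(t_j)$, and Proposition~\ref{prop:rigid}
gives
\begin{equation}\label{equ:sub}
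t_j=Mp_i+\h b+\O(\delta)\quad\text{on }2\Omega,
\qquad\text{with $M$ and $b$ integral.}
\end{equation}

We claim that there is a $K_2$-fit with $m$ members. Apply the above to
the $K_1$-fit of the first step; in particular $m\leq K_1$. Given $j$,
choose $i$ such that a proportion at least $1/K_1$ of the points of
$\cL(t_j)\cap\Omega$ are near $\cL(p_i)$. Then $p_i$ meets $t_j$,
and~\eqref{equ:sub} holds. Distinct points of $\cL(t_j)$ are near
distinct points of $\cL(p_i)$, so~\eqref{equ:count} yields
$\det t_j'(c)\leq K_1\det p_i'(c)+o(1)$. Thus $\det M\leq K_1$. Write
the Hermite normal form $M=U_jM_0$, where $U_j\in\SL(n,\ZM)$ and $M_0$
is triangular with entries in $[0,K_1]$. Then
$\|M_0^{\pm1}\|\leq(nK_1)^n$, the matrix $U_j$ belongs to a fixed finite
set, and
\[
U_j^{-1}t_j'(c)=M_0\,p_i'(c)+o(1).
\]
This matrix and its inverse have norm less than $K_2$. The maps
$U_j^{-1}t_j$ have the same lattices as the $t_j$, so after translation
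and rounding they form the required fit.

The output therefore has exactly $m$ members, and we may order them so
that $p_j$ meets $t_j$ and no other $t_l$. Then $t_j$ meets only $p_j$,
and the counting above applies with the roles exchanged. It gives
$p_j=Rt_j+\h b+\O(\delta)$ with $R,b$ integral. Comparing derivatives
with~\eqref{equ:sub}, we get $RM=\mathrm{Id}+o(1)$, whence
$R\in\SL(n,\ZM)$.
\end{demo}

\begin{lemm}\label{lemm:sep}
If the sheets are $(\cR,d)$-distinct on $\overline{B'}$, then for $\h$
small they are separated at every point of $B'$.
\end{lemm}
\begin{demo}
By compactness, there is $\kappa>0$ such that, for $\h$ small, some
derivative of $A_{l,\h}-RA_{j,\h}-\h b$ of order between $1$ and $d-1$
has norm at least $\kappa$ at $c$. Apply Markov's inequality to the
Taylor polynomial of degree $d$. It shows that the supremum
in~\eqref{equ:sep} is at least $\kappa'\rho^{d-1}=\kappa'\delta/\rho$,
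with $\kappa'>0$ uniform, and $\rho\to0$ as $\h\to0$.
\end{demo}

\subsubsection{The whole window and a sequence of values of $\h$}

It remains to make the numbering of the sheets and the choice of bases
independent of $c$ and of $\h$. We do so by rounding transition
matrices, as in~\cite[\S3.5]{DHV}. Let $\h_s\to0$, with data
$(\delta_s,\cS_s)$ satisfying~\eqref{equ:regime} and~\eqref{equ:data}
for large $s$. The first three steps are performed for each $s$.
\begin{enumerate}[label=\emph{\alph*})]
\item Choose a maximal $\rho/2$-separated subset $\cC$ of $B'$, and run
the previous algorithm at each of its points. Joining the points of
$\cC$ at distance less than $\rho$ gives a connected graph. Choose a
rooted spanning tree.
\item Keep the output at the root. Suppose that the family
$(p_{j,c})_j$ has been fixed at $c$, and let $(p_i)$ be the output at a
child $c_1$ of $c$. For each pair $(j,i)$, round
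$p_{j,c}'(c_1)p_i'(c_1)^{-1}$ to an integer matrix $U$, and
$(p_{j,c}-Up_i)(c_1)/\h$ to an integer vector $\ell$. Among the $i$ with
$\det U=1$, choose one minimizing
$\sup_{B(c_1,\rho/2)}|p_{j,c}-Up_i-\h\ell|$, and set
$p_{j,c_1}=Up_i+\h\ell$.
\item For $x\in B'$, take a closest point $c\in\cC$ and set
$\hat A_j^s(x)=p_{j,c}(x)$ and $W_j^s(x)=p_{j,c}'(x)$. If $x\in\cS$ is
within $2\delta$ of $\cL(p_{j,c})$, give it the label $(j,k)$, where $k$
is $\hat A_j^s(x)/\h$ rounded.
\item To pass from $s-1$ to $s$, round $W_j^{s-1}(W_i^s)^{-1}$,
evaluated at the center of $B'$, to an integer matrix $U$. Among the $i$
with $\det U=1$, match $j$ with one minimizing
$\max_{\cC}\|W_j^{s-1}-UW_i^s\|$. All these transitions are computed from
the results of \emph{c}). Then compose them, and use the composite to
renumber and transform $\hat A_i^s$, $W_i^s$ and the labels. Whenever a
step fails, or the matching is not a bijection, restart from the next
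index.
\end{enumerate}

\begin{theo}\label{theo:global}
Suppose that the sheets are $(\cR,d)$-distinct on $\overline{B'}$ and
that $\epsilon$ is small enough. For large $s$ the algorithm returns
exactly $m$ sheets. There are a numbering of them and matrices
$V_j\in\SL(n,\ZM)$, both independent of $s$, and vectors
$\ell_j^s\in\ZM^n$, such that uniformly on $B'$
\begin{equation}\label{equ:global}
\hat A_j^s=V_jA_{j,\h_s}+\h_s\ell_j^s+\O(\delta_s),\qquad
W_j^s=V_jA_{j,\h_s}'+\O(\delta_s^{1-1/d}).
\end{equation}
Every point of $\cS_s\cap B'$ is labelled. A point with label $(j,k)$ is
within $\O(\delta_s)$ of the point of $\cL(A_{j,\h_s})$ whose label is
$V_j^{-1}(k-\ell_j^s)$.
\end{theo}
\begin{demo}
Fix $s$ large. By Lemma~\ref{lemm:sep}, the second part of
Theorem~\ref{theo:local} applies at each point of $\cC$. Let
$(V_j,\ell_j)$ be the integral relations obtained at the root. We show
by induction along the tree that each $p_{j,c}$ satisfies
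\[
p_{j,c}=V_jA_{j,\h}+\h\ell_j+\O(\delta)\quad\text{on }B(c,2\rho),
\]
together with the corresponding estimate on $p'_{j,c}$.

Let $p_i=RA_{j,\h}+\h b+\O(\delta)$ be the member of the output at $c_1$
that belongs to the sheet $j$. For this $i$, step \emph{b}) finds
$U=V_jR^{-1}$ and $\ell=\ell_j-Ub$, and the supremum is $\O(\delta)$.
Suppose that a member belonging to a sheet $l\neq j$ did as well. We
would get $A_{j,\h}=R_1A_{l,\h}+\h b_1+\O(\delta)$ on $B(c_1,\rho/2)$,
with $R_1\in\SL(n,\ZM)$ and $b_1\in\ZM^n$. Markov's inequality, applied
to Taylor polynomials, gives $R_1=A_j'(c_1)A_l'(c_1)^{-1}+o(1)$. So this
relation has height at most $2K^2$, contradicting~\eqref{equ:sep}. Hence
the right member is chosen. Errors do not accumulate: $p_{j,c_1}$ is an
output of the first algorithm, transformed by an integral relation with
bounded linear part. This proves~\eqref{equ:global} at the end of step
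\emph{c}), with matrices $V_j^s$ in the finite set $\cR$ and a numbering
that may depend on $s$. The statements about labels follow from it and
from the definition of a fit.

In step \emph{d}), the index $i$ belonging to the same sheet as $j$
gives $U=V_j^{s-1}(V_i^s)^{-1}$, and a maximum which tends to $0$ as
$s\to\infty$. For any other index the maximum stays bounded below.
Indeed $U$ ranges over a finite set, $\cC$ becomes dense, and an
identity $A_j'\equiv R_1A_l'$ on $B'$ with $R_1\in\SL(n,\ZM)$ and
$j\neq l$ would force $R_1\in\cR$, which is excluded. So all transitions
are exact from some index on. From that index on, the corrected
matrices and numbering are constant.
\end{demo}

In the terminology of~\cite{DHV}, we have obtained a linear labelling of
each sheet, on the whole of $B'$. A point where two sheets cross may
receive several labels.

\begin{rema}
For a fixed superposition and a fixed $d$, the number of fits to be
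tested is polynomial in $1/\h$. The exponent is large, and we make no
claim of practical efficiency.
\end{rema}

\subsection{The inverse problem for the rotation numbers}
\label{sec:inverse}

We can now state the main result.

\begin{theo}\label{theo:main}
Let $P$ be a quantum integrable system with $n$ degrees of freedom, and
let $B$ be a small ball of regular values, with any number $m$ of
sheets. There is a finite set $\cR\subset\GL^+(n,\QM)$ such that, for
each ball $B'\Subset B$ and each $d\geq4$, the following holds for some
$\epsilon>0$.

Let $\h_s\to0$ and $\h_s^{d/2}\leq\delta_s\leq\epsilon\h_s$. Let $\cS_s$
be a finite set which is $\delta_s$-close to $\Sigma_{\h_s}$ in $B$, and
put $\eta_s=\h_s+\delta_s^{1-1/d}$. From $(d,\h_s,\delta_s,\cS_s)$, for
large $s$, the algorithms of Section~\ref{sec:algo} compute the
following.
\begin{enumerate}
\item For each $c\in B'$, a list of matrices, each equal to
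$RA_j'(c)+\O(\eta_s)$ for some $j$ and some $R\in\cR$, in which every
$j$ occurs. In particular, the set of rotation numbers of the tori above
$c$ is recovered modulo $\GL(n,\QM)$.
\item If the sheets are $(\cR,d)$-distinct on $\overline{B'}$: the number
$m$, a linear labelling of every sheet, and functions
$[w_j^s]:B'\to\RP^{n-1}$ such that
\[
[w_j^s]=[w_j]+\O(\eta_s)\quad\text{uniformly on }B',\qquad j=1,\dots,m,
\]
for a numbering of the sheets and a choice of actions that do not depend
on $s$.
\end{enumerate}
The hypothesis of the second item holds for every $d\geq4$ if $m=1$. It
holds for all large $d$ if no two sheets are commensurable to infinite
order at a point of $\overline{B'}$.
\end{theo}
\begin{demo}
Since $\delta_s\geq\h_s^{d/2}$, Theorem~\ref{theo:bs}
gives~\eqref{equ:data} for large $s$. We also have
$A_{j,\h}'=A_j'+\O(\h)$. For the first item, take the matrices $p_i'(c)$
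of Theorem~\ref{theo:local}. As $\cR$ is finite, their accumulation
points as $s\to\infty$ are all of the form $RA_j'(c)$, and every $j$
occurs. For the second item, apply Theorem~\ref{theo:global}, set
$[w_j^s]=[w](W_j^s)$, and use the actions $V_jA_j$. The last assertion
is Lemma~\ref{lemm:distinct}.
\end{demo}

\begin{coro}
Suppose that no two sheets are commensurable to infinite order at a
point of $\overline{B'}$. If the joint spectrum is known up to
$\O(\h^{1+\gamma})$, with $\gamma>0$, all the rotation numbers are
recovered on $B'$ up to $\O(\h)$. If it is known up to $\O(\h^\infty)$
for $\h_s=2^{-s}$, they are recovered up to $\O(\h^L)$ for any
prescribed $L$.
\end{coro}
\begin{demo}
In the first case, take $\delta=\h^{1+\gamma'}$ with
$\gamma'=\min(\gamma,1)/2$, and $d$ large. In the second case, take
$\delta=\h^{L+1}$ and $d\geq2L+2$ large. By~\eqref{equ:global},
$W_j^s=V_jA_{j,\h_s}'+\O(\h_s^L)$. Since $A_{j,\h}'$ is smooth in $\h$,
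polynomial extrapolation to $\h=0$ from $\h_s,\dots,\h_{s+L-1}$ gives
$V_jA_j'+\O(\h_s^L)$.
\end{demo}

Isolated points of infinite order contact, and more generally nowhere
dense sets of them, can be reached by continuity.

\begin{coro}
Consider two systems for which $B$ is a small ball of regular values.
Suppose that in each of them no two sheets are commensurable on a
nonempty open set. If their joint spectra are $o(\h)$-close in $B$ along
some sequence $\h\to0$, they have the same number of sheets. Moreover,
above every $c\in B$ they have the same unordered family of period
lattices, hence of rotation numbers modulo $\SL(n,\ZM)$.
\end{coro}
\begin{demo}
By Lemma~\ref{lemm:distinct}, each point of a dense open set has a
neighborhood on which Theorem~\ref{theo:global} applies to both
systems, with $d=4$ and the same data. Letting $s\to\infty$
in~\eqref{equ:global} gives the result on this set. The unordered family
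of period lattices depends continuously on $c$.
\end{demo}

\begin{rema}
Only the union of the lattices enters~\eqref{equ:data}. Sheets whose
lattices agree modulo $\O(\h^\infty)$, as for a symmetric double well,
may therefore be counted as one, and the hypotheses need only be checked
on the remaining sheets. Note also that~\eqref{equ:sep} involves the
lower order terms. For instance, when $\delta=o(\h)$,
Theorem~\ref{theo:local} separates two sheets with
$A_{2,\h}=A_{1,\h}+\h y$ and $y\notin\QM^n$.
\end{rema}

\begin{rema}
The order $\h$ of the admissible error is optimal. On $\TM^2$, consider
$(\h D_2,\ a\,\h(D_1+\alpha D_2))$, with $a>0$. Its rotation number is
$\alpha$, but for every $\alpha$ its joint spectrum is $a\h/2$-close to
$\h\ZM\times a\h\ZM$. So an error of size $a\h/2$ erases the rotation
number, and $\epsilon$ must depend on the system. Next, replacing
$\alpha$ by $\alpha+\h_1-\h$ changes the rotation number by $\h_1$ and
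leaves the operators unchanged at $\h=\h_1$. So no estimate based on a
single value of $\h$ is better than $\O(\h)$ uniformly on bounded
families of symbols.
\end{rema}

\subsection{Isospectral systems}
\label{sec:iso}

We first show that the second item of Theorem~\ref{theo:main} is false
without a hypothesis, even when the number of sheets and the
multiplicities are known.

\begin{prop}\label{prop:example}
On $\TM^2=(\RM/2\pi\ZM)^2$, consider for $\sigma\in\{0,1\}$ the commuting
operators
\[
\hat J=\h D_2,\qquad
\hat H_\sigma=\bigl(2\h D_1+\sigma\h D_2+\tfrac\h2\bigr)^2+(\h D_2)^2 .
\]
For every $\h$, the two systems have the same joint spectrum, and it is
simple. In both, the fiber above $(J,H)$, with $H>J^2$, consists of two
tori. Their rotation numbers, written as ratios of frequencies, are
\[
w=\frac{J}{2\sqrt{H-J^2}}+\frac\sigma2\mod\ZM .
\]
For almost every $(J,H)$, the values for $\sigma=0$ and $\sigma=1$ are
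not equivalent under $\GL(2,\ZM)$.
\end{prop}
\begin{demo}
The joint eigenvalue of $e^{ik\cdot\theta}$ is
$\bigl(\h k_2,\ \h^2((a+\frac12)^2+k_2^2)\bigr)$, with
$a=2k_1+\sigma k_2$. For fixed $k_2$, the integer $a$ runs through one
parity class. The map $a\mapsto-1-a$ exchanges the two classes and
preserves $|a+\frac12|$. Hence $|a+\frac12|$ takes each of the values
$\frac12,\frac32,\dots$ exactly once, whatever $\sigma$ is.

The symbols are $J=\xi_2$ and $H=u^2+\xi_2^2$, with
$u=2\xi_1+\sigma\xi_2$. The two tori are $u=\pm\sqrt{H-J^2}$, with
oriented actions $(\xi_2,\pm\xi_1)$. The ratio of the frequencies is
$(2J+2\sigma u)/(4|u|)$, as claimed. Finally, if
$t=J/(2\sqrt{H-J^2})$ is transcendental, an integer M\"obius
transformation sending $t$ to $t+\frac12$ has a matrix proportional to
$\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$. Its
determinant is then a multiple of $4$.
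\end{demo}

These are magnetic Laplacians of two flat metrics, with Aharonov-Bohm
fluxes. Both spectra are obtained by cutting one lattice into two
cosets, in two different ways. We now prove that all isospectral pairs
arise locally by such cuttings.

Fix $c\in B$. For a chart $A_\h$, let $\bA\in\RM[[x-c,\h]]^n$ be its
Taylor series at $(c,0)$. Let $M$ be an integer matrix with $\det M>0$,
and let $a$ run through a set of representatives of $\ZM^n/M\ZM^n$. Then
$\cL(A_\h)$ is the disjoint union of the lattices of the charts
$M^{-1}(A_\h-\h a)$. Accordingly, to \emph{split} $\bA$ is to replace it
by the $\det M$ series $M^{-1}(\bA-\h a)$. Two finite families of series
have a \emph{common splitting} if their members can be split so as to
give the same family, repetitions included.

\begin{theo}\label{theo:iso}
Let $B$ be a small ball of regular values for two quantum integrable
systems, with charts $(A_{j,\h})_{j\leq m}$ and
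$(\tilde A_{i,\h})_{i\leq\tilde m}$. Their joint spectra agree modulo
$\O(\h^\infty)$ in $B$ if and only if, at every $c\in B$, the families
$(\bA_j)$ and $(\tilde\bA_i)$ have a common splitting.
\end{theo}
\begin{demo}
By Theorem~\ref{theo:bs}, we may replace the spectra by the two
superpositions.

\textbf{(a)} We first restate the criterion. Say that two series are in
the same \emph{class} if $\tilde\bA=R\bA+\h b$ for a relation $(R,b)$.
In each class occurring in one of the two families, choose a member
$\bA^\circ$. For $\bA=R\bA^\circ+\h b$, put
\[
\Gamma(\bA)=\{y\in\QM^n:\ Ry+b\in\ZM^n\}.
\]
Let $\nu(y)$ be the number of $j$ such that $\bA_j$ is in this class and
$y\in\Gamma(\bA_j)$. Define $\tilde\nu(y)$ likewise. Splitting $\bA$
partitions $\Gamma(\bA)$, so it preserves $\nu$. Conversely, take an
integer $q\geq1$ such that all the matrices $qR$ of the class are
integral. Splitting $\bA$ with $M=qR$ gives the series
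$(\bA^\circ-\h y)/q$, for $y\in\Gamma(\bA)\cap[0,q)^n$. Hence a common
splitting exists if and only if $\nu=\tilde\nu$ for every class.

\textbf{(b)} Assume that this holds at every point of $B$, and fix
$L\geq2$. Join two points of the superpositions when their distance is
at most $\h^L$. Consider a connected component meeting a given compact
subset of $B$. It contains at most one point of each sheet, and has
diameter at most $(m+\tilde m)\h^L$. Take for $c$ one of its points. To
a point $x$ of the component, with chart $A_\h$ and label $k$, attach
the class of $\bA$ and the vector $y=R^{-1}(k-b)\in\Gamma(\bA)$.

Let $\tilde A_\h$ be any chart of either system, in the same class, with
$y\in\Gamma(\tilde\bA)$. Then $\tilde\bA=R_1\bA+\h b_1$, and
$\tilde k=R_1k+b_1$ is integral. The matrix
$R_1=\tilde A_0'(c)A_0'(c)^{-1}$ is bounded independently of $c$. So the
function $\tilde A_\h-R_1A_\h-\h b_1$, which is flat at $(c,0)$, has
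uniformly bounded derivatives of each order $\geq2$. By Taylor's formula,
$\tilde A_\h(x)=\h\tilde k+\O(\h^\infty)$, uniformly in $c$. The point of
$\cL(\tilde A_\h)$ with label $\tilde k$ therefore lies in the same
component, and carries the same class and the same $y$.

The component is thus a disjoint union of groups, each with $\nu(y)$
points of the first superposition and $\tilde\nu(y)=\nu(y)$ points of
the second. Matching these points proves that the spectra agree.

\textbf{(c)} Conversely, assume that the spectra agree, and that
$\nu(y)>\tilde\nu(y)$ for some $c$, some class and some $y$. With $q$ as
in (a), introduce the chart $A_\h^*=(A_\h^\circ-\h y)/q$. For $L\geq2$,
use~\eqref{equ:regime} with $d=2L$ and $\delta=\h^L$, so that
$\rho=\h^{1/2}$. Fix $K\geq\tilde m$, independent of $L$, such that the
Taylor polynomials of $A_\h^*$ and of the $\tilde A_{i,\h}$ belong to
$\cP_K$ for $\h$ small.

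Let $x\in\cL(A_\h^*)\cap2\Omega$ have label $k$. For a chart of the
class,
\[
A_\h(x)=\h(Ry+b+qRk)+\O(\h^\infty).
\]
So $\cL(A_\h)$ has a point within $\O(\h^\infty)$ of $x$ if
$y\in\Gamma(\bA)$, and has no point within $\h/C$ of $x$ otherwise. The
second superposition must then have at least $\nu(y)$ points within
$2\delta$ of $x$, and at most $\tilde\nu(y)$ of them come from the class.
Hence $x$ is within $2\delta$ of some $\cL(\tilde A_{i,\h})$, with
$\tilde\bA_i$ outside the class. By the pigeonhole principle, for one
such $i$ the Taylor polynomials of $A_\h^*$ and $\tilde A_{i,\h}$ meet.

Apply Proposition~\ref{prop:rigid} and Markov's inequality. For every
small $\h$, there are such an $i$ and a relation $(R,b)$ of height at
most $Q$ for which $g_\h=\tilde A_{i,\h}-RA_\h^*$ satisfies
\begin{equation}\label{equ:jets}
|g_\h(c)-\h b|\leq C_L\h^L,\qquad
|\partial^\alpha g_\h(c)|\leq C_L\h^{L-|\alpha|/2}
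\quad(1\leq|\alpha|\leq2L).
\end{equation}
Here $Q$ does not depend on $L$. So $(i,R)$ ranges over a fixed finite
set, and $Q!\,b\in\ZM^n$.

\textbf{(d)} Fix one of these pairs $(i,R)$. Since $\tilde\bA_i$ is
outside the class, the Taylor series $\mathbf g$ of $g_\h$ does not
belong to $\h\QM^n$. We claim that, for $L$ large, the set of $t=1/\h$
such that~\eqref{equ:jets} holds for some $b$ has density zero in
$[1,\infty)$.

If $\mathbf g$ contains a monomial $(x-c)^\alpha\h^r$ with
$\alpha\neq0$, the second inequality fails for all small $\h$ as soon as
$L>r+|\alpha|/2$. Otherwise
$\mathbf g=a_0+a_1\h+a_2\h^2+\cdots$ with constant $a_r\in\RM^n$, and
the first inequality gives
\[
\operatorname{dist}\bigl(Q!\,(a_0t+a_1),\ \ZM^n\bigr)=\O(1/t).
\]
If $a_0\neq0$, this holds only on a set of density zero. If $a_0=0$
and~\eqref{equ:jets} holds for arbitrarily small $\h$, then $a_1$ is
rational and $a_2=\dots=a_{L-1}=0$. This is false for $L$ large, which
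proves the claim.

For $L$ large, (c) now covers a half-line by finitely many sets of
density zero, a contradiction. So $\nu\leq\tilde\nu$, and by symmetry
$\nu=\tilde\nu$.
\end{demo}

\begin{coro}
Suppose that the series $\bA_1,\dots,\bA_m$ at $c$ lie in distinct
classes. Any system whose joint spectrum agrees with $\Sigma_\h$ modulo
$\O(\h^\infty)$ in $B$ has $\tilde m\geq m$ sheets. If $\tilde m=m$, then
after reordering $\tilde\bA_j=U_j\bA_j+\h\ell_j$, with
$U_j\in\SL(n,\ZM)$ and $\ell_j\in\ZM^n$.
\end{coro}
\begin{demo}
Take $\bA^\circ=\bA_j$. Then $\tilde\nu=\nu$ is the indicator function of
$\ZM^n$, so each of the $m$ classes contains some $\tilde\bA_i$. If it
contains only one, then $\Gamma(\tilde\bA_i)=\ZM^n$.
\end{demo}

\begin{rema}
Every rational matrix can occur in the first item of
Theorem~\ref{theo:main}. Indeed, on a disjoint union of $\det M$ tori,
the system $\bigoplus_a(M\h D+\h a)$ has joint spectrum $\h\ZM^n$ and
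action maps with derivative $M^{-1}$. Given $R\in\GL^+(n,\QM)$, compare
$M=qR$ with $M=q\,\mathrm{Id}$.

Subprincipal terms are not essential either. If $G_1,G_2,G_3$ are the
subgroups of index two of $\ZM^2$, then
\[
1_{G_1}+1_{G_2}+1_{G_3}=1_{\ZM^2}+2\cdot1_{2\ZM^2}.
\]
This gives two isospectral systems, each made of three operators $M\h D$
on three tori. Identities of this kind underlie Sunada's
method~\cite{Sun} and its extension in~\cite{Par}.
\end{rema}

All the results above concern regular values. The next question is to
follow the separated sheets up to a hyperbolic critical value, where
they merge, and to read the invariants of the singular fiber from the
joint spectrum.

\end{document}
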